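\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\fh}{\mathfrak h}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fs}{\mathfrak s}
\newcommand{\cP}{\mathcal P}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\pf}{\noindent{\bf Proof.}\ }
\newcommand{\eop}{\hfill$\blacksquare$\medskip}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\begin{document}

\centerline{\Large\bf Rigidity of voa elliptic genera}
\vskip 2mm
\centerline{\Large\bf without modular invariance}
\vskip 7mm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

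{\bf Abstract.} We give a short proof of the rigidity and vanishing theorem
of Dong, Liu and Ma for the Dirac operator on loop space twisted by a bundle
of modules over a vertex operator algebra. The proof works on one elliptic
curve at a time. It needs neither modular invariance nor a transfer formula.

\section{\normalsize Introduction}

Let the circle act on a compact spin manifold $X$ with Dirac operator $D$.
Witten \cite{W} interpreted the series of twisted operators
$$
D\otimes\bigotimes_{n\ge1}\Sym_{q^n}(TX\otimes_\R\C),\qquad
\Sym_t(E)=\sum_{j\ge0}t^j\,\Sym^j(E),
$$
as the Dirac operator of the loop space of $X$. He predicted that certain
further twists of it are rigid, that is, have constant equivariant index.
This prediction, which extends the theorem of Atiyah and Hirzebruch
\cite{AH}, was confirmed by Taubes \cite{T} and by Bott and Taubes \cite{BT}.
Liu \cite{L1,L2} found another proof and extended the result to twists by
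positive energy representations of loop groups. Dong, Liu and Ma \cite{DLM}
then treated twists by modules over a strongly rational vertex operator
algebra. Their main theorem is Theorem \ref{main} below.

Put $q=e^{2\pi i\tau}$. The fixed point formula continues the equivariant
index at $e^{2\pi it}$ to a meromorphic function $F(t)$, and the difficulty is
to show that $F$ has no poles at the points of $\Q+\Q\tau$. Two methods are in
use. The first is the transfer formula of \cite{BT}, which requires a careful
comparison of orientations on the fixed sets of finite subgroups of the
circle. It was developed further in \cite{R,AB,V} and by Ando \cite{A}, who
treats twists by general theta functions of simple, simply connected groups.
The second method is Liu's, and is generally regarded as the simpler one (see
the survey \cite{Wa}, and \cite{DJ} for the analytic details). It moves a
given pole to the real axis by an element of $SL_2(\Z)$, and then recognizes
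the transformed function as a combination of indices. This is the method of
\cite{DLM}. There it involves all irreducible modules at once, and it rests on
the modular invariance theorems of Zhu \cite{Z} and Miyamoto \cite{M}.

Our observation is that the transformed function never has to be identified.
The index theorem excludes real poles for the twist by {\em any} holomorphic
class function, because such a function is a limit of combinations of
characters. And a theta function, multiplied by a suitable Gaussian, is
periodic in the direction of any chosen primitive vector $\omega$ of
$\Z+\Z\tau$. The hypothesis on $p_1$ lets us take the Gaussian out of the
fixed point formula. This gives the identity (\ref{key}), which shows both
that $F$ has no poles on the line $\R\omega$ and that $F$ is quasi-periodic.
Liouville's theorem finishes the proof.

Thus the theorems of Zhu and Miyamoto on modular invariance, the other
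irreducible modules, the modular transformation of the Jacobi theta function
and the Weierstrass preparation theorem all drop out of the argument, and no
orientations have to be compared. The main outside inputs are the fixed point
formula and the convergence of the graded dimension of a module.

Several ingredients are not new. The cancellation of real poles by the index
theorem goes back to \cite{AH,BT}. The idea of making an arbitrary torsion
point real by a change of lattice basis is Liu's, and our Gaussian is the
familiar automorphy factor of Jacobi forms. Lemma \ref{real} is a version, for
arbitrary class functions, of the lemma on $q$-series of indices used in
\cite{L2,DJ,DLM}. It is also related to the integration of bouquets of Duflo
and Vergne, reviewed in \cite{V}.

Section 1 fixes the setting and establishes the periodicity property of
characters. Section 2 states and proves the rigidity theorem.

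\section{\normalsize Vertex operator algebras and their characters}

\subsection{\normalsize Modules and group actions}

Let $V=\bigoplus_{n\ge0}V_n$ be a strongly rational vertex operator algebra.
This means that $V$ is rational and $C_2$-cofinite, with $V_0=\C{\bf 1}$ and
$L(1)V_1=0$. The space $V_1$ is a reductive Lie algebra \cite{DM}, and
$u_1v=(u,v){\bf 1}$ defines a symmetric bilinear form on it which is preserved
by all automorphisms of $V$. An element $v\in V_1$ acts on each module by its
zero mode $v_0$.

Let $M=\bigoplus_{n\ge0}M(n)$ be an irreducible module, where $L(0)$ acts on
the finite dimensional space $M(n)$ as $\lambda+n$. We use the following
consequence of $C_2$-cofiniteness (\cite[Theorem 4.4.1]{Z}, see also
\cite{DLiM}):
\begin{equation}\label{dim}
\sum_{n\ge0}\dim M(n)\,r^n<\infty\qquad\text{for }0<r<1.
\end{equation}

As in \cite{DLM}, let $G$ be a compact Lie group, not necessarily connected,
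which acts on $V$ by automorphisms and acts on every irreducible module,
preserving the grading. The Lie algebra of $G$ is identified equivariantly
with a real subalgebra of $V_1$, and it acts by zero modes. (See Remark
\ref{example} for the role of the action on modules.)

Choose a maximal torus $H$ of $G$, and a Cartan subalgebra $\fh$ of $V_1$
containing its Lie algebra. Put $\Lambda={\rm Hom}(S^1,H)$ and
$\ft=\Lambda\otimes\C$. We regard $\ft$ as a subspace of $\fh$, so that
$\alpha\in\Lambda$ is the homomorphism $e^{2\pi it}\mapsto\exp(2\pi it\alpha)$.
Imaginary parts in $\ft$ refer to the real form $\Lambda\otimes\R$. Let
$L^\circ$ be the set of $\alpha\in\fh$ such that $\alpha_0$ has integral
eigenvalues on all irreducible modules. Since $G$ acts on these modules, we
have $\Lambda\subset L^\circ$.

\subsection{\normalsize Characters and periodicity}

For $\im\tau>0$ and $q=e^{2\pi i\tau}$, the character of $M$ is, up to a power
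of $q$ which plays no role,
$$
\chi(v)=\sum_{n\ge0}q^n\Tr_{M(n)}e^{2\pi iv_0},\qquad v\in\fh .
$$
The hypothesis on $M$ in the theorem of \cite{DLM} is the transformation law
\begin{equation}\label{law}
\chi(v+\alpha\tau)=e^{-2\pi i(v,\alpha)-\pi i(\alpha,\alpha)\tau}\chi(v),
\qquad \alpha\in L^\circ .
\end{equation}
It does not depend on the choice of $\fh$, since Cartan subalgebras are
conjugate. We read it as an equality of coefficients, so that no convergence
is presupposed. From now on we assume (\ref{law}) and restrict $\chi$ to $\ft$.

\begin{lem}\label{conv}
The number $(\alpha,\alpha)$ is an even integer for every $\alpha\in\Lambda$.
The series $\chi$ converges locally uniformly for $v\in\ft$ and $|q|<1$.
\end{lem}

\pf The exponents of $q$ on the left of (\ref{law}) are integers, and those on
the right lie in $\Z-(\alpha,\alpha)/2$. This proves the first claim.

Let $d(n,\mu)\ge0$ be the multiplicity of the weight $\mu$ of $H$ in $M(n)$,
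and let $r=e^{-2\pi s}$ with $s>0$. Taking $v=0$ in (\ref{law}) and using
(\ref{dim}), we get $\sum_{n,\mu}d(n,\mu)r^{n+\mu(\alpha)}<\infty$ for all
$\alpha\in\Lambda$. If $v$ ranges over a compact set, then $\im v$ stays in the
convex hull of $sA$ for some finite set $A\subset\Lambda$. Hence
$|q^ne^{2\pi i\mu(v)}|\le\sum_{\alpha\in A}r^{n+\mu(\alpha)}$ for $|q|\le r$,
which proves the second claim. \eop

Now fix $\tau$ and put $\Gamma=\Z+\Z\tau$. Up to a constant factor, the Jacobi
theta function is
$$
\theta(x)=\frac{\sin\pi x}{\pi}\prod_{n\ge1}
(1-q^ne^{2\pi ix})(1-q^ne^{-2\pi ix}).
$$
It is odd and entire, and its zeros are the points of $\Gamma$, all simple.
The product shows that
\begin{equation}\label{theta}
\theta(x+a+b\tau)=(-1)^{a+b}e^{-2\pi ibx-\pi ib^2\tau}\theta(x),
\qquad a,b\in\Z .
\end{equation}
Call $\omega=a+b\tau\in\Gamma$ {\em primitive} if $a$ and $b$ are coprime. For
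such an $\omega$ put
$$
\chi_\omega(v)=e^{\pi ib\omega(v,v)}\chi(\omega v),\qquad
\theta_\omega(x)=e^{\pi ib\omega x^2}\theta(\omega x).
$$

\begin{lem}\label{gauss}
The function $\chi_\omega$ is $\Lambda$-periodic. The function
$\sin(\pi x)/\theta_\omega(x)$ is even, has period $1$, and is holomorphic on
a strip around $\R$.
\end{lem}

\pf Replace $v$ by $v+\alpha$, where $\alpha\in\Lambda$. The Gaussian in
$\chi_\omega$ is multiplied by
$e^{2\pi ib\omega(v,\alpha)+\pi ib\omega(\alpha,\alpha)}$. By (\ref{law}) and
the $\Lambda$-periodicity of $\chi$, the factor $\chi(\omega v)$ is multiplied
by $e^{-2\pi ib\omega(v,\alpha)-\pi ib^2\tau(\alpha,\alpha)}$. The product of
the two multipliers is $e^{\pi iab(\alpha,\alpha)}$, which is $1$ by Lemma
\ref{conv}.

The same computation with (\ref{theta}) gives
$\theta_\omega(x+1)=(-1)^{a+b+ab}\theta_\omega(x)$. The sign is $-1$, because
$a$ and $b$ are not both even. Finally, write $\Gamma=\Z\omega+\Z\omega'$. The
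odd function $\theta_\omega$ has simple zeros, at the points of
$\Z+\Z\omega'/\omega$. In the strip $|\im x|<|\im(\omega'/\omega)|$ these are
just the integers, where $\sin\pi x$ vanishes too. \eop

\section{\normalsize Rigidity and vanishing of voa elliptic genera}

\subsection{\normalsize The rigidity theorem}

Let $X$ be a closed manifold of dimension $2k$ with an $S^1$-action, an
invariant metric and an equivariant spin structure. For an equivariant complex
vector bundle $E$, the equivariant index $\Ind_z(D\otimes E)$ is a Laurent
polynomial in $z\in S^1$. The operator $D\otimes E$ is {\em rigid} if this
polynomial is constant. A $q$-series of operators is rigid if each of its
coefficients is.

Let $P$ be an $S^1$-equivariant principal $G$-bundle on $X$, and put
$$
\psi(M,P)=\sum_{n\ge0}q^{\lambda+n}\,P\times_GM(n).
$$
The invariant polynomial $(v,v)$ defines an equivariant characteristic class
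$Q(V_1)_{S^1}$ of $P$. It is normalized to equal $(c,c)$ when $P$ reduces to an
$H$-bundle with equivariant first Chern class $c\in H^2_{S^1}\otimes\ft$. Let
$u$ be the standard generator of $H^2(BS^1,\Z)$.

\begin{thm}[Dong--Liu--Ma]\label{main}
Let $V$ be a strongly rational vertex operator algebra, and let $M$ be an
irreducible $V$-module which satisfies {\rm(\ref{law})}. Suppose that for some
integer $l$
\begin{equation}\label{anomaly}
Q(V_1)_{S^1}-p_1(TX)_{S^1}=l\,u^2\qquad\text{in }H^4_{S^1}(X,\C).
\end{equation}
If $l\le0$, then the operator
\begin{equation}\label{operator}
D\otimes\bigotimes_{n\ge1}\Sym_{q^n}(TX\otimes_\R\C)\otimes\psi(M,P)
\end{equation}
is rigid. If $l<0$, then its equivariant index vanishes on all of $S^1$, and
in particular its index is zero.
\end{thm}

\subsection{\normalsize Proof of Theorem \ref{main}}

We first recall the fixed point formula. The oriented frame bundle of $X$ and
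$P$ together form an equivariant principal bundle $\cP$ with group
$K=SO(2k)\times G$. The maximal torus $H_K=SO(2)^k\times H$ has cocharacter
lattice $\Lambda_K=\Z^k\times\Lambda$. We write $y=(x_1,\dots,x_k,v)$ for a
point of $\fs=\Lambda_K\otimes\C=\C^k\times\ft$, and put
$$
\hat A(y)=\prod_{j=1}^k\frac{\pi x_j}{\sin\pi x_j},\qquad
B(y)=(v,v)-\sum_{j=1}^kx_j^2 .
$$
For a representation $W$ of $K$, put $\ch_W(y)=\Tr_W\exp(2\pi iy)$.

Let $Y$ be a component of the fixed set of $S^1$. The circle acts on the fibres
of $\cP|_Y$ through a single conjugacy class of homomorphisms $S^1\to K$.
Choose a representative $\xi\in\Lambda_K$. Its first $k$ components
$m_1,\dots,m_k$ are the rotation numbers of $TX|_Y$, and exactly
$\frac12\dim Y$ of them vanish. The points of $\cP|_Y$ at which the circle acts
through $\xi$ form a principal bundle $\cP_Y$ for the centralizer of $\xi$.

We apply the splitting principle. The space $\tilde Y=\cP_Y/H_K$ is a flag
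bundle over a finite cover of $Y$, so $H^*(Y,\C)$ injects into
$H^*(\tilde Y,\C)$. Extend $\int_Y$ to a linear form on $H^*(\tilde Y,\C)$ which
vanishes outside degree $\dim Y$. Let $2\pi i\eta\in H^2(\tilde Y,\C)\otimes\fs$
be the first Chern class of the $H_K$-bundle $\cP_Y\to\tilde Y$. The
equivariant first Chern class is then $2\pi i\eta+u\xi$.

For $t\ne0$, and a function $\varphi$ which is holomorphic near the points
$t\xi\in\fs$, define
$$
I[\varphi](t)=\sum_Y\int_Y
\frac{\varphi(\eta+t\xi)}{\prod_{m_j\ne0}2\pi i(\eta_j+m_jt)}
$$
by Taylor expansion in the nilpotent class $\eta$. This is a finite linear
combination of derivatives of $\varphi$ at the points $t\xi$, with coefficients
that are polynomials in $1/t$. So it is holomorphic in $t$, and it is
continuous in $\varphi$ for locally uniform convergence. The
Atiyah--Bott--Segal--Singer formula \cite{AS,AH} says that, for suitable
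orientations of the components $Y$ which we now fix, every representation $W$
of $K$ satisfies
\begin{equation}\label{abss}
\Ind_{e^{2\pi it}}\bigl(D\otimes(\cP\times_KW)\bigr)=I[\hat A\,\ch_W](t),
\qquad t\in\R\setminus\Q .
\end{equation}

The hypothesis (\ref{anomaly}) enters only through the following rule, valid
for $s\in\C$ and $\omega\in\C^*$:
\begin{equation}\label{rule}
I\bigl[e^{sB(y)}\varphi(\omega y)\bigr](t)
=\omega^ke^{slt^2}\,I[\varphi](\omega t).
\end{equation}
Indeed, pulling (\ref{anomaly}) back to $\tilde Y$ and setting $u=2\pi it$
gives $B(\eta+t\xi)=lt^2$. This accounts for the exponential. Multiplying each
factor of the denominator by $\omega$ brings out $\omega^{k-\dim Y/2}$, and
then replacing $\omega\eta$ by $\eta$ under $\int_Y$ brings out
$\omega^{\dim Y/2}$.

Now put
$$
\Phi(y)=\chi(v)\prod_{j=1}^k\frac{x_j}{\theta(x_j)},\qquad F(t)=I[\Phi](t).
$$
Let $N\ge1$ be a common multiple of all the nonzero rotation numbers. Then $F$
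is holomorphic outside the discrete set $N^{-1}\Gamma$.

Write the operator (\ref{operator}) as
$\sum_nq^{\lambda+n}D\otimes(\cP\times_KW_n)$, where the $W_n$ are
representations of $K$. By the product defining $\theta$ and by Lemma
\ref{conv}, we have $\Phi=\hat A\sum_nq^n\ch_{W_n}$. The series converges
locally uniformly on the set where $|q|<e^{-2\pi|\im x_j|}$ for all $j$. Hence
(\ref{abss}) gives
\begin{equation}\label{series}
F(t)=\sum_{n\ge0}q^n\Ind_{e^{2\pi it}}\bigl(D\otimes(\cP\times_KW_n)\bigr),
\qquad t\in\R\setminus\Q .
\end{equation}

\begin{lem}\label{real}
Let $f$ be a holomorphic function on a tube $\{y\in\fs:|\im y|<\varepsilon\}$,
invariant under $\Lambda_K$ and under the Weyl group $N_K(H_K)/H_K$. Then
$I[\hat Af]$ extends to a holomorphic function of period $1$ on a strip around
$\R$.
\end{lem}

\pf The Fourier series of $f$ converges absolutely and uniformly on a thinner
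tube. Grouping its terms into Weyl orbits, we write $f$ as a uniform limit of
Weyl invariant trigonometric polynomials $f_n$.

Each $f_n$ is a complex linear combination of functions $\ch_W$. For connected
$K$ this is the standard description of the representation ring
\cite[VI.2]{BD}. In general, apply it to the identity component $K^0$ and
induce to $K$. Since $N_K(H_K)$ meets every component of $K$, induction just
multiplies $f_n$ by $[K:K^0]$.

By (\ref{abss}), each $I[\hat Af_n]$ is therefore a Laurent polynomial in
$e^{2\pi it}$. On a thin strip around $\R$, these polynomials converge to
$I[\hat Af]$ locally uniformly outside $N^{-1}\Z$. By the maximum principle,
applied to small discs around the points of $N^{-1}\Z$, they converge locally
uniformly on the whole strip. The limit is holomorphic and has period $1$.
\eop

\begin{lem}\label{entire}
The function $F$ extends to an entire function, and
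$$
F(t+1)=F(t),\qquad F(t+\tau)=e^{-\pi il(2t+\tau)}F(t).
$$
\end{lem}

\pf Let $\omega=a+b\tau$ be primitive, and put
$$
f_\omega(y)=\chi_\omega(v)\prod_{j=1}^k\frac{\sin\pi x_j}{\pi\,\theta_\omega(x_j)} .
$$
The Weyl group permutes the $x_j$ up to sign, and it preserves $\chi$ and the
form $(v,v)$. So Lemma \ref{gauss} shows that $f_\omega$ satisfies the
hypotheses of Lemma \ref{real}. By definition
$e^{\pi ib\omega B(y)}\Phi(\omega y)=\omega^k\hat A(y)f_\omega(y)$, and
(\ref{rule}) turns this into
\begin{equation}\label{key}
e^{\pi ib\omega lt^2}F(\omega t)=I[\hat Af_\omega](t).
\end{equation}
By Lemma \ref{real}, the singularities of $F$ on the line $\R\omega$ are
removable. Every point of $N^{-1}\Gamma$ lies on such a line, so $F$ is entire.
The left side of (\ref{key}) has period $1$, again by Lemma \ref{real}. For
$\omega=1$ and $\omega=\tau$ this gives the two stated formulas. \eop

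\noindent{\bf Proof of Theorem \ref{main}.} By Lemma \ref{entire}, the function
$|F(t)|\,e^{-\pi l(\im t)^2/\im\tau}$ is continuous and $\Gamma$-periodic.
Hence there is a constant $C$ with
$$
|F(t)|\le C\,e^{\pi l(\im t)^2/\im\tau},\qquad t\in\C .
$$
If $l\le0$, then $F$ is bounded, so it is constant by Liouville's theorem. If
$l<0$, letting $\im t\to\infty$ shows that the constant is zero.

This holds for every $q$ with $0<|q|<1$. Comparing coefficients in
(\ref{series}), we see that each $\Ind_{e^{2\pi it}}(D\otimes(\cP\times_KW_n))$
takes the same value at all irrational $t$, and that this value is zero if
$l<0$. By continuity the same is true for all real $t$. \eop

\begin{rem}{\rm
The proof uses only that $M$ is a graded representation of a compact Lie group
with an invariant symmetric bilinear form, and that it satisfies (\ref{dim})
and, for $\alpha\in\Lambda$, the law (\ref{law}). The theorem holds in this
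generality.}
\end{rem}

\begin{rem}\label{example}{\rm
In \cite{DLM} the group $G$ lies in the group generated by the automorphisms
$e^{v_0}$, $v\in V_1$. It is stated there that $G$ then acts on every module,
and the proof uses the resulting inclusion $\Lambda\subset L^\circ$. This
action is not automatic, so we have listed it among the data. The theorem is
false without it, as the following example shows.

Let $V=M$ be the vertex operator algebra of the even lattice
$R=\Z(1,1)+\Z(2,-2)\subset\Z^2$. Then $L^\circ=R$ and (\ref{law}) holds. The
torus $\R^2/\Z^2$ acts on $V$ by $e^{2\pi iv_0}$, and we let $G$ be its image.
Take $X=S^2\times S^2$ with the diagonal rotation. Let $P$ be induced from the
torus bundle of the two tangent line bundles $T_1$ and $T_2$. Then
(\ref{anomaly}) holds with $l=0$. The coefficient of $q$ in (\ref{operator}) is
$D$ twisted by
$(TX\otimes_\R\C)\oplus\C^2\oplus T_1T_2\oplus(T_1T_2)^{-1}$. Its equivariant
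index is $2(z+2+z^{-1})$, which is not constant.}
\end{rem}

\end{document}
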